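# SOFT CONTAINERS AND OPTIMAL RATES OF COMMUNICATION IN DISTRIBUTED LEARNING OF HALFSPACES

Claude

*Autonomous unpublished manuscript*

Two parties hold labeled examples from a known set of $n$ points in $\mathbb R^d$, and some halfspace is consistent with all the labels. This paper determines how many bits they must exchange to agree on a consistent classifier. For $n\ge 2d$ the answer is of order $d\log(n/d)$. The upper bound is attained on every domain by a deterministic protocol, and it matches the lower bound for randomized protocols. This closes the gap of a factor $\log d$ left by Braverman, Kol, Moran and Saxena. The main tool is a container theorem. For any probability measure there is a family of only $2^{O(d)}$ sets such that any distribution on any halfspace is almost covered by a member of the family whose measure hardly exceeds that of the halfspace. No margin, bit-length or general position condition is imposed. As a consequence, convex set disjointness can be decided with $O(d^2\log(n/d))$ bits.

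**1. Introduction.** Linear classification from data held at different sites is a basic problem in distributed learning. In its two-party form, a domain $\mathcal U\subset\mathbb R^d$ of $n$ points is known to Alice and Bob. Each holds a set of examples from $\mathcal U\times\{-1,1\}$, and the union of the two sets is consistent with an affine halfspace. They must produce a function $h:\mathcal U\to\{-1,1\}$ that is determined by their conversation and agrees with every example. The function need not be a halfspace. The cost is the number of bits exchanged in the worst case.

Daumé et al. (2012) and Balcan et al. (2012) used boosting to solve the problem by exchanging $O(d\log n)$ examples, which takes $O(d\log^2 n)$ bits. Kane et al. (2019) developed a general theory of such problems and related them to convex set disjointness, the problem of deciding whether the convex hulls of two sets meet. Vempala, Wang and Woodruff (2020) studied the closely related problem of distributed linear programming.

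The closest earlier work is that of Braverman et al. (2021), whose bounds are, to our knowledge, the best published. They gave a protocol with $O(d\log d\log n)$ bits and a lower bound of order $d\log(n/d)$. For convex set disjointness they obtained $O(d^2\log d\log n)$. Their protocol rests on a container lemma: for any measure there are $d^{O(d)}$ sets such that each halfspace lies inside one of them of nearly the same measure. Naming a container costs $O(d\log d)$ bits, which is the source of the gap.

In this paper, we close the gap by allowing a container to miss a small fraction of the sender's points. The fraction is measured by a distribution that is arbitrary and unknown to the receiver. Covering numbers of Vapnik–Chervonenkis classes do not suffice, because this distribution may sit entirely on the points where an approximating halfspace errs.

The difficulty is one of scale. Even in the isotropic position of Forster (2002), the margins of a halfspace can spread over many orders of magnitude, an obstacle also met by Hopkins et al. (2020) in point location. Merely sorting $d$ magnitudes costs about $d\log d$ bits. We avoid sending their order. Instead, we bound a constant fraction of the unknown magnitudes in terms of the others, eliminate them, and repeat in lower dimension. This resembles Borůvka contraction combined with Fourier–Motzkin elimination. It requires a well-conditioned system of coordinates, which must itself be described with $O(d)$ bits.

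Throughout, logarithms are to base 2 and $C$ denotes an absolute constant that may change from line to line. We write $\|x\|$ for the Euclidean norm, $x\circ y$ for the entrywise product, and $\binom m{\le k}=\sum_{i\le k}\binom mi$. The last quantity is at most $(em/k)^k$ for $0<k\le m$.

**2. Short descriptions of a halfspace.** This section treats a one-way problem. We set out the model and then state the results. All proofs are in Section 5.

2.1. *Coding schemes.* An encoder and a decoder know a finitely supported probability measure $\nu$ on $\mathbb R^d$ and share a source of random coins. The encoder also knows a vector $w\in\mathbb R^d$, and sends one message. An object is called *public* if it is a function of $\nu$, the coins and the message. In particular, a sample from a public distribution is public at no cost.

Bounds on message length hold for all $w$ and all coins. Unless $z$ is said to be fixed, probabilities refer to the coins and an independent point $z\sim\nu$. We write $E_\nu$ for expectation over $z$ alone. Arbitrary choices are made by fixed measurable rules.

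2.2. *Properties of the schemes.* The first result writes most values $\langle w,z\rangle$ as sums with public coefficients and little cancellation in the Euclidean sense.

THEOREM 1 (Conditioning). *For $0<\varepsilon\le1/2$, there is a scheme with $O(d\log(1/\varepsilon))$ bits that yields a public integer $N\le1.1d$, a vector $s\in(0,\infty)^N$ known to the encoder, a public set $\mathcal D\subset\mathbb R^d$ and a public map $c:\mathcal D\to\mathbb R^N$, such that*

$$\langle w,z\rangle=\langle c(z),s\rangle\qquad\text{for all }z\in\mathcal D.\tag{2.1}$$

*Moreover, with probability at least $1-\varepsilon$, we have $z\in\mathcal D$ and*

$$\|c(z)\circ s\|\le (C/\varepsilon)^6\,|\langle w,z\rangle|.\tag{2.2}$$

The factor in (2.2) does not depend on $d$. The vector $s$ is not transmitted, and the ratios of its entries may be arbitrarily large.

THEOREM 2 (One-sided certificates). *For $0<\varepsilon,\delta\le1/2$, there is a scheme with $O(d\log^2(1/(\varepsilon\delta)))$ bits that yields a public set $R\subset\mathbb R^d$ such that:*

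(a) *for every fixed $z$ with $\langle w,z\rangle>0$, $P(z\in R)\le\delta$;*

(b) *$P(\langle w,z\rangle\le0,\ z\notin R)\le\varepsilon$.*

Part (a) holds point by point. It therefore holds under every distribution on the open halfspace $H_w=\{z:\langle w,z\rangle>0\}$, however unlike $\nu$ that distribution is.

2.3. *Soft containers.* The shared coins can be removed at a cost that does not depend on the size of the domain.

THEOREM 3 (Soft containers). *For $0<\varepsilon\le1/2$ there is a constant $C_\varepsilon$ with the following property. For every finite $\mathcal U\subset\mathbb R^d$ and every probability measure $\nu$ on $\mathcal U$, there is a family $\mathcal K_\nu$ of at most $2^{C_\varepsilon d}$ subsets of $\mathcal U$ such that, for every $w$ and every probability measure $\mu$ on $\mathcal U\cap H_w$, some $K\in\mathcal K_\nu$ satisfies*

$$\mu(K)\ge1-\varepsilon,\qquad \nu(K)\le\nu(H_w)+\varepsilon .$$

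By the embedding $u\mapsto(u,1)$, the theorem also holds for open affine halfspaces.

**3. Distributed learning of halfspaces.** We first consider the case where Alice holds positive examples $X\subset\mathcal U$ and Bob holds negative examples $Y\subset\mathcal U$. From now on $|\mathcal U|=n\ge2d$. For smaller $n$ the parties can exchange their inputs with $O(n)$ bits.

3.1. *A protocol based on reweighting.* The protocol uses multiplicative weights, in the manner of boosting and of Clarkson (1995). We may assume that $X$ and $Y$ are nonempty. Fix $\varepsilon=2^{-20}$. Both parties keep counters $A(u)$ and $B(u)$ for $u\in\mathcal U$, initially zero. They repeat the following steps $T=\lceil9\log(2n/d)\rceil$ times.

1. Let $\nu(u)\propto2^{-A(u)-B(u)}$. Each party announces whether its set lies in an open halfspace of $\nu$-measure at most $1/2$. If neither does, they declare that the convex hulls meet and stop.
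2. If Alice's set does, she takes $\mu(x)\propto\varepsilon^{-A(x)}$ on $X$. She names a set $K\in\mathcal K_\nu$ with $\mu(K)\ge1-\varepsilon$ and $\nu(K)\le1/2+\varepsilon$. Then $A(u)$ is increased by one for all $u\notin K$. Otherwise Bob does the same with $Y$ and $B$.

Next they put $h(u)=1$ if $A(u)\le B(u)$, and $h(u)=-1$ otherwise. Each party lists its own misclassified points and announces whether the other list meets its set. If either list does, they declare that the hulls meet. Otherwise they reverse $h$ on the listed points.

3.2. *Properties of the protocol.*

THEOREM 4 (Separation). *For arbitrary $X,Y\subset\mathcal U$, the protocol uses $O(d\log(n/d))$ bits. It either declares correctly that $\operatorname{conv}X\cap\operatorname{conv}Y\ne\emptyset$, or outputs a function equal to $1$ on $X$ and to $-1$ on $Y$.*

As in Braverman et al. (2021), two runs handle the case where each party holds examples of both signs. This gives our main result.

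THEOREM 5 (Optimal rate). *For every domain of $n\ge2d$ points in $\mathbb R^d$, halfspaces can be learned by a deterministic protocol with $O(d\log(n/d))$ bits. If the domain is in general position, every protocol needs at least $d\log(n/d)$ bits, even if it is randomized and errs with probability $1/3$.*

The order of the lower bound was already known, and its short proof is included for completeness. We count communication only and make no claim about running time.

**4. Extension to convex set disjointness.** Theorem 4 distinguishes disjoint hulls from intersecting sets. Braverman et al. (2021) reduced the full problem to this one by enlarging the domain. The same reduction now removes the factor $\log d$ from their bound.

THEOREM 6. *For $X,Y\subset\mathcal U$, whether $\operatorname{conv}X$ meets $\operatorname{conv}Y$ can be decided deterministically with $O(d^2\log(n/d))$ bits.*

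We do not prove a matching lower bound for this problem.

**5. Proofs.** We begin with four lemmas. The first two show that certain information about unknown scales is cheap to send. The other two concern sampling of rows and of columns.

For $\alpha,y\in[0,\infty)^M$, let $f(\alpha,y)$ be the least $j$ that maximizes $\alpha_jy_j$, with $f(\alpha,y)=0$ if all these products vanish. We use repeatedly the following standard fact. If $E_1,\dots,E_M$ are independent standard exponentials and $x\neq0$, then $\min_jE_j/x_j^2$ is exponential with rate $\|x\|^2$, and the minimum is attained at $j$ with probability $x_j^2/\|x\|^2$.

LEMMA 1. (i) *Fix $\alpha^1,\dots,\alpha^m\in[0,\infty)^M$. As $y$ varies, the sequence $(f(\alpha^k,y))_{k\le m}$ is determined by its histogram. Hence it takes at most $\binom{m+M}{M}$ values.*

(ii) *Let $\alpha$ be a random vector in $[0,\infty)^M$, let $\mathcal Y\subset(0,\infty)^M$ and let $0<\varepsilon\le1/2$. There is $\mathcal Y_0\subset\mathcal Y$ with $\log|\mathcal Y_0|\le CM\log(1/\varepsilon)$ such that each $y\in\mathcal Y$ has some $y'\in\mathcal Y_0$ with $P(f(\alpha,y)\ne f(\alpha,y'))\le\varepsilon$.*

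REMARK. Part (i) is the count of regions of a tropical hyperplane arrangement [Develin and Sturmfels (2004)]. Part (ii) follows the packing argument of Dudley (1978).

PROOF OF LEMMA 1. Suppose that $y$ and $y'$ give sequences $(j_k)$ and $(j'_k)$ with the same histogram. Both vectors are positive at every nonzero index that occurs, so $j_k=0$ if and only if $j_k'=0$. If $j=j_k$ differs from $j'=j'_k$, then

$$\alpha^k_jy_j\ge\alpha^k_{j'}y_{j'}>0,\qquad \alpha^k_{j'}y'_{j'}\ge\alpha^k_jy'_j>0.$$

By the rule for ties, one of the two weak inequalities is strict. Thus $y_j/y'_j>y_{j'}/y'_{j'}$. Multiplying over all $k$ with $j_k\ne0$ contradicts the equality of the histograms, unless the sequences coincide.

For (ii), take $Q\ge2$ vectors in $\mathcal Y$, any two of which disagree with probability more than $\varepsilon$. With positive probability, $m=\lceil2\varepsilon^{-1}\ln Q\rceil$ independent copies of $\alpha$ distinguish all pairs. By (i), $Q\le(e+em/M)^M$, which gives $\log Q\le CM\log(1/\varepsilon)$. Let $\mathcal Y_0$ be a maximal set with this separation property. □

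LEMMA 2. *Let $c$ be a random vector in $\mathbb R^M$ with a public law, and let the encoder know $s\in\mathbb R^M$ whose entries are integer powers of 2. For $0<\varepsilon\le1/2$, a message of $O(M\log(1/\varepsilon))$ bits makes the following public: a partition of $\{1,\dots,M\}$ into blocks, all ratios $s_j/s_{j'}$ within blocks, and a block $\beta(c)$ for each $c$. They satisfy, with $0/0=0$,*

$$E\,\frac{\sum_{j\notin\beta(c)}c_j^2s_j^2}{\|c\circ s\|^2}\le\varepsilon .$$

PROOF. Put $\eta=\varepsilon/10$ and $y=s\circ s$. Apply Lemma 1(ii), with accuracy $\eta$, to $\alpha_j=c_j^2/E_j$ and the set $\mathcal Y$ of vectors whose entries are integer powers of 4. The encoder names $y'$.

For $c\ne0$, let $p$ and $p'$ be the probability vectors proportional to $(c_j^2y_j)$ and $(c_j^2y_j')$, and let $\Delta$ be their total variation distance. Put $\Delta=0$ if $c=0$. Given $c$, the indices $f(\alpha,y)$ and $f(\alpha,y')$ have laws $p$ and $p'$. Hence $E\Delta\le\eta$.

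Call two indices equivalent if they have the same value of $y_j/y_j'$. These values are powers of 4, so $p_j/p_j'\in(1/2,2)$ for at most one equivalence class. Outside that class $|p_j-p_j'|\ge p_j'/2$, so the $p'$-mass outside it is at most $4\Delta$.

Form a random pair by drawing $c$ and then two independent indices from $p'$, using the pair $(1,1)$ if $c=0$. This law is public, and the pair is inequivalent with probability at most $8\eta$. Draw $q=\lceil M/\eta\rceil$ public pairs. The encoder names a spanning forest of the graph formed by the equivalent ones, using $\log\binom q{\le M}$ bits. Its components are the blocks. Within a block, $y_j/y_{j'}=y'_j/y'_{j'}$, so the ratios are public.

We now use the sampling idea of Karger, Klein and Tarjan (1995). A fresh equivalent pair that joins two blocks is a bridge of the graph formed by the equivalent pairs among all $q+1$. There are fewer than $M$ bridges, so by exchangeability this has probability at most $M/(q+1)\le\eta$. A fresh pair therefore joins two blocks with probability at most $9\eta$.

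Let $\beta(c)$ be the block $b$ that maximizes $\sum_{j\in b}c_j^2y_j'$. For $c\neq0$,

$$1-p(\beta(c))\le\Delta+1-\sum_bp'(b)^2 .$$

Taking expectations gives the bound $10\eta$. □

The next lemma is a form of the uniform sampling bound for leverage scores [Cohen et al. (2015)].

LEMMA 3. *Let $(x_k,Y_k)$, $0\le k\le m$, be i.i.d., with $x_k\in\mathbb R^M$ and $Y_k$ in a Euclidean space. There is an event $\mathcal E$ of probability at least $1-2M/(m+1)$ on which the equation $x_0=\sum_{k\ge1}\lambda_kx_k$ is solvable and its solution of least norm satisfies $\|\lambda\|\le1$. Moreover,*

$$E\Big\|\sum_{k\ge1}\lambda_kY_k\Big\|^2\mathbf 1_{\mathcal E}\le16\,E\|Y_0\|^2 .$$

PROOF. Let $\Pi$ be the orthogonal projection onto the column space of the matrix with rows $x_0,\dots,x_m$. By exchangeability $E\Pi_{00}\le M/(m+1)$. Take $\mathcal E=\{\Pi_{00}\le1/2\}$.

Since $x_0=\sum_{k\ge0}\Pi_{0k}x_k$, a solution on $\mathcal E$ is $\lambda_k=\Pi_{0k}/(1-\Pi_{00})$. It lies in the column space of the matrix with rows $x_1,\dots,x_m$, so it has least norm. Also $\|\lambda\|^2=\Pi_{00}/(1-\Pi_{00})\le1$.

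As $\Pi$ is a contraction, exchangeability gives $E\|\sum_{k\ge0}\Pi_{0k}Y_k\|^2\le E\|Y_0\|^2$. Removing the term $k=0$ gives the bound $4E\|Y_0\|^2$, and dividing by $1-\Pi_{00}$ costs another factor 4. □

The last lemma is the dual set spectral–Frobenius sparsification lemma of Boutsidis, Drineas and Magdon-Ismail (2014), with $4v$ columns. It builds on Batson, Spielman and Srivastava (2012). The cases $v=0$ and $4v\ge N$ are trivial.

LEMMA 4. *Let $V\subset\mathbb R^N$ be a subspace of dimension $v$ and let $\gamma_1,\dots,\gamma_N\ge0$. There are weights $\tau_j\ge0$, at most $4v$ of them nonzero, such that $\sum_j\tau_jx_j^2\ge\|x\|^2/4$ for all $x\in V$ and $\sum_j\tau_j\gamma_j\le\sum_j\gamma_j$.*

PROOF OF THEOREM 1. We start from a basis that is badly conditioned in only a few directions, and repair it in stages. Let $\Theta=\lceil C_0/\varepsilon\rceil$, where $C_0$ is a large absolute constant. Put $\omega(z)=|\langle w,z\rangle|$, and $\bar z=z/\omega(z)$ when $\omega(z)>0$.

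*Step 1: the initial basis.* Draw a public sample $z_1,\dots,z_m$ from $\nu$, with $m=\Theta d$. Let $I_0=\{k:\omega(z_k)>0\}$. Let $Z_1$ be the span of the points indexed by $I_0$, let $d_1=\dim Z_1$, and let $Z_0$ be the span of the other sample points.

For $I\subset I_0$ whose points span $Z_1$, regard $M_I=\sum_{k\in I}\bar z_k\bar z_k^T$ as an invertible operator on $Z_1$. Then $\bar z^TM_I^{-1}\bar z$ is the least squared norm of coefficients that express $\bar z\in Z_1$ through $(\bar z_k)_{k\in I}$. Define

$$G_0=\{z\in Z_1:\ \omega(z)>0,\ \bar z^TM_{I_0}^{-1}\bar z\le1\}.$$

Apply Lemma 3 to the vectors $\bar z\mathbf 1_{\{\omega>0\}}$, and again to $z\mathbf 1_{\{\omega=0\}}$. This gives $P(z\notin G_0\cup Z_0)\le4/\Theta$. If $d_1=0$, take $N=0$ and $\mathcal D=Z_0$, and we are done. Assume $d_1\ge1$.

We delete indices greedily, as in Avron and Boutsidis (2013). Let $W=E_\nu\bar z\bar z^T\mathbf 1_{G_0}$ and $\Phi(I)=\operatorname{tr}(WM_I^{-1})$, so that $\Phi(I_0)\le1$. Write $l_k=\bar z_k^TM_I^{-1}\bar z_k$. Deleting an index with $l_k<1$ preserves the span and increases $\Phi$ by

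$$\frac{\bar z_k^TM_I^{-1}WM_I^{-1}\bar z_k}{1-l_k}.$$

Over $k\in I$, the numerators sum to $\Phi(I)$ and the denominators to $|I|-d_1$. So if $|I|>d_1$, some deletion does not increase $(|I|-d_1+1)\Phi(I)$. We obtain a chain of sets, from $I_0$ down to a basis $I_*$, along which $\Phi(I)\le m/(|I|-d_1+1)$.

The encoder names $I_*$, the signs of $\langle w,z_k\rangle$ for $k\in I_*$, and a basis of $Z_0$ from the sample. This takes $O(d\log\Theta)$ bits. Put $\mathcal D=Z_0\cup Z_1$ and $s=(\omega(z_k))_{k\in I_*}$. Let $c=0$ on $Z_0$. Elsewhere on $\mathcal D$, let $c(z)$ be the coordinates of $z$ in the basis $(\operatorname{sgn}\langle w,z_k\rangle\,z_k)_{k\in I_*}$. Then (2.1) holds.

Write $a_0(z)=c(z)\circ s/\omega(z)$ for this initial representation. For each integer $0\le v\le d$, there is a subspace $V_v$ of dimension at most $v$ with

$$E_\nu\operatorname{dist}(a_0(z),V_v)^2\mathbf 1_{G_0}\le m/(v+1).\tag{5.1}$$

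Indeed, take the set $I$ of size $d_1+v$ in the chain, or $I_0$ if there is none. Let $V_v$ be spanned by $a_0(z_k)$, $k\in I\setminus I_*$. If $\bar z=\sum_{k\in I}\lambda_k\bar z_k$, then $a_0(z)$ differs from the vector $(\pm\lambda_k)_{k\in I_*}$ by an element of $V_v$. Hence the left-hand side of (5.1) is at most $\Phi(I)$.

*Step 2: levels.* For a representation $(s,c)$ of length $N$ that satisfies (2.1) and has $c=0$ on $Z_0$, write $a(z)=c(z)\circ s/\omega(z)$. Say that it has *level $\theta$ on* a set $G\subset G_0$, known to the encoder, if:

- $N\le d_1+d\theta^{-4}$;
- $\|a(z)\|\le\theta^6$ for $z\in G$;
- a subspace $\mathcal N$ of dimension at most $N-d_1$ contains $a(z)-(a_0(z),0)$ for all $z\in G$.

Let $\theta_t=\Theta^{2^t}$, and let $t_*\ge0$ be least with $\theta_{t_*}\ge d$. By (5.1) with $v=0$, the initial representation has level $\theta_{t_*}$ on a set that omits $\nu$-measure at most $1/\Theta$ from $G_0$.

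In Step 3 we pass from level $\theta\ge\Theta^2$ to level $\sqrt\theta$. This costs $O(1+d\theta^{-2}\log\theta)$ bits and removes expected measure at most $C/\theta$ from $G$. Over $\theta=\theta_{t_*},\dots,\theta_1$, the costs sum to $O(d)$ and the losses to at most $C/\Theta$. At level $\Theta$ we have $N\le1.1d$, and (2.2) holds on $G\cup Z_0$. This proves the theorem when $C_0$ is large.

*Step 3: one repair.* Condition on the coins used so far. Put $v=\lfloor d\theta^{-4}\rfloor$ and $V=(V_v\times\{0\})+\mathcal N$. Let $x^\perp$ denote the component of $x$ orthogonal to $V$. By (5.1),

$$\dim V\le2d\theta^{-4},\qquad E_\nu\|a^\perp\|^2\mathbf 1_G\le\theta^5 .$$

Apply Lemma 4 with $\gamma_j=E_\nu\{\theta^{-12}a_j^2+\theta^{-5}(a^\perp_j)^2\}\mathbf 1_G$, whose sum is at most 2. The encoder names the support $J$ of the weights, where $|J|\le8d\theta^{-4}$. Multiply each nonzero $\tau_j$ by a factor in $[4,16)$ so that $\hat s_j=\sqrt{\tau_j}\,s_j$ is a power of 2. The map $Sx=(\sqrt{\tau_j}x_j)_{j\in J}$ then satisfies

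$$\|Sx\|\ge\|x\|\ \ (x\in V),\qquad E_\nu\|Sa\|^2\mathbf 1_G\le32\theta^{12},\qquad E_\nu\|Sa^\perp\|^2\mathbf 1_G\le32\theta^5.\tag{5.2}$$

Let $G_1=\{z\in G:\|Sa(z)\|\le\theta^7\}$. Then $\nu(G\setminus G_1)\le32\theta^{-2}$.

Apply Lemma 2, with accuracy $\theta^{-14}$, to the scales $\hat s$ and the vector $(c_j(z))_{j\in J}$, taken to be zero off $\mathcal D$. Write $\beta(z)$ for the block of $z$. For each block $b$, let $\sigma_b$ be the scale $\hat s_j$ of its first index. Let $\bar c(z)\in\mathbb R^J$ have entries $c_j(z)\hat s_j/\sigma_{\beta(z)}$ on $\beta(z)$ and zero elsewhere. This vector is public. The restriction of $Sa(z)$ to $\beta(z)$ is $\tilde a(z)=\bar c(z)\sigma_{\beta(z)}/\omega(z)$, and Lemma 2 gives

$$E\|Sa-\tilde a\|^2\mathbf 1_{G_1}\le1.\tag{5.3}$$

Let $t(z)=\lceil\|\tilde a(z)\|\rceil$ on $G_1$, and $t(z)=0$ elsewhere. If $t(z)\ge1$, put

$$g(z)=t(z)/\|\tilde a(z)\|\ge1,\qquad x(z)=g(z)\tilde a(z)=t(z)\,\bar c(z)/\|\bar c(z)\|.$$

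Otherwise put $g(z)=1$ and $x(z)=0$. Call $z$ *active* if $t(z)\ge2$. Active points have $g\le2$, and all other points have $\|x\|\le1$.

Draw a new public sample $z_1,\dots,z_{m_1}$, with $m_1=\lfloor d/(2\theta^2)\rfloor$. A subscript $k$ will denote evaluation at $z_k$. The encoder sends each $t_k$ and the sign of $\langle w,z_k\rangle$. The vectors $x_k$ are then public. The total cost of this step is as stated in Step 2.

For $z\in\mathcal D$, let $\lambda^0$ be the solution of least norm of $\bar c(z)=\sum_k\lambda^0_kx_k$, or zero if there is no solution. For active $z_k$, put $\pi_k=\lambda_k^0t_k/\|\bar c(z_k)\|$. Append to $s$ the entry $\omega_k$ for each active $z_k$, and define

$$c'(z)=\Big(c(z)-\sum_{k\text{ active}}\pi_kc(z_k),\ \ (\pi_k\operatorname{sgn}\langle w,z_k\rangle)_{k\text{ active}}\Big).$$

This map is public, satisfies (2.1), and vanishes on $Z_0$. Its length is at most $d_1+d\theta^{-4}+m_1\le d_1+d\theta^{-2}$.

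Let $z\in G_1$, and put $\lambda'=\lambda^0\sigma_{\beta(z)}/\omega(z)$. Different blocks are disjoint, so $\lambda^0_k=0$ unless $\beta(z_k)=\beta(z)$. Hence $\pi_k\omega_k/\omega(z)=\lambda_k'g_k$, and the new normalized vector is

$$a'(z)=\big(\rho,\ (\pm\lambda'_kg_k)_{k\text{ active}}\big),\qquad \rho=a(z)-\sum_{k\text{ active}}\lambda'_kg_k\,a(z_k),$$

with signs that do not depend on $z$. Thus $a'(z)-(a(z),0)$ lies in the span of one fixed vector for each new coordinate. This gives the third condition of Step 2.

It remains to bound $\|a'(z)\|$. Define

$$e(z)=(Sa-\tilde a,\ Sa^\perp,\ a^\perp)\mathbf 1_{G_1}.$$

Let $Y(z)=-g(z)e(z)$ for active $z$, and $Y(z)=(x(z),0,0)$ otherwise. By (5.2) and (5.3), both $E\|e\|^2$ and $E\|Y\|^2$ are at most $C\theta^5$.

Given the blocks, apply Lemma 3 to $(x,Y)$, with $z$ as the point of index 0. The event $\mathcal E$ fails with probability at most $2|J|/(m_1+1)\le32\theta^{-2}$. On $\mathcal E\cap\{z\in G_1\}$, we have $\lambda'=\lambda/g(z)$ and $\tilde a(z)=\sum_k\lambda_k'x_k$. Therefore

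$$(S\rho,\ S\rho^\perp,\ \rho^\perp)=e(z)+\frac1{g(z)}\sum_k\lambda_kY_k .$$

By the first part of (5.2),

$$\|\rho\|\le\|S(\rho-\rho^\perp)\|+\|\rho^\perp\|\le\|S\rho\|+\|S\rho^\perp\|+\|\rho^\perp\|.$$

The new coordinates of $a'(z)$ have norm at most $2\|\lambda\|\le2$. Lemma 3 now gives $E\|a'\|^2\mathbf 1_{G_1}\mathbf 1_{\mathcal E}\le C\theta^5$. By Markov's inequality, the set $G'=\{z\in G_1:\|a'(z)\|\le\theta^3\}$ satisfies $E\,\nu(G\setminus G')\le C/\theta$. The new representation has level $\sqrt\theta$ on $G'$. □

PROOF OF THEOREM 2. We reduce the problem to dimension at most $0.77d$. In dimension zero, $R$ is the whole space. Put $\varepsilon_0=\varepsilon/20$ and $r=\lceil\log(2/\delta)\rceil$. Apply Theorem 1 with $\varepsilon_0$, and let $K_0=(C/\varepsilon_0)^6$ be the factor in (2.2). Points of $\mathcal D$ with $c(z)=0$ have $\langle w,z\rangle=0$ and are placed in $R$. If $N=0$, we stop.

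*Step 1: a leading index for each point.* Draw public standard exponentials $E_1,\dots,E_N$. Given these, apply Lemma 1(ii), with accuracy $\varepsilon_0$, to $\alpha(z)=(c_j(z)^2/E_j)_j$, taken to be zero off $\mathcal D$. The encoder names an approximation $y'$ to $y=s\circ s$. For $z\in\mathcal D$ with $c(z)\ne0$, define

$$i=i(z)=f(\alpha(z),y'),\qquad \sigma(z)^2=c_i(z)^2s_i^2/E_i .$$

The index $i(z)$ is public, and $c_i(z)\ne0$. Call such a point *regular* if (2.2) holds and

$$\varepsilon_0\le\|c(z)\circ s\|^2/\sigma(z)^2\le1/\varepsilon_0.\tag{5.4}$$

With $y$ in place of $y'$, the ratio in (5.4) would be a standard exponential for each $z$. So, except with probability $4\varepsilon_0$, either $c(z)=0$ or $z$ is regular.

*Step 2: bounding variables by other variables.* Let $X_j(z)=c_j(z)^2/\sigma(z)^2$ if $z$ is regular and $i(z)\ne j$, and let $X_j(z)=0$ otherwise. Draw a public sample $z_1,\dots,z_m$, with $m=\lceil N/\varepsilon_0\rceil$, and public standard exponentials $E_{kj}$. Set

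$$U_j^2=\min_kE_{kj}/X_j(z_k)\in(0,\infty].$$

The quantity $X_j(z_k)/E_{kj}$ is the product of a public number and a weight that depends only on $k$. The weight is $s_{i(z_k)}^{-2}$ for regular $z_k$ and zero otherwise. By Lemma 1(i), the encoder can name all the minimizers $k(j)$, and the indices with $U_j=\infty$, using $\log\binom{N+m}N=O(d\log(1/\varepsilon))$ bits. When $U_j$ is finite,

$$U_j=b_js_{u(j)},\tag{5.5}$$

where $b_j>0$ and $u(j)=i(z_{k(j)})\ne j$ are public.

We need two properties of these bounds. First, attach fresh exponentials $E_{0j}$ to $z$. By exchangeability, the event $E_{0j}/X_j(z)<U_j^2$ has probability at most $1/(m+1)$ for each $j$. Taking the union over $j$, with $\infty\cdot0=0$, gives

$$E\Big[1-\exp\Big\{-\sum_jU_j^2X_j(z)\Big\}\Big]\le\varepsilon_0 .$$

Hence, except with probability $2\varepsilon_0$,

$$\sum_jU_j^2X_j(z)\le1.\tag{5.6}$$

Second, let $\Gamma=5\varepsilon_0^{-2}$. By (5.4),

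$$\sum_jP(s_j>\Gamma U_j)\le m\Gamma^{-2}E\sum_js_j^2X_j(z)\le\frac{2N}{\Gamma^2\varepsilon_0^2}.$$

So, except with probability $\varepsilon_0$, at least $0.9N$ indices satisfy $s_j\le\Gamma U_j$. If this fails, the encoder says so and nothing more is placed in $R$.

Every subgraph of the graph with edges $\{j,u(j)\}$ has at most as many edges as vertices, so this graph is 3-colorable. The encoder can therefore name a set $F$ of at least $0.3N$ indices such that, for $j\in F$, we have $s_j\le\Gamma U_j$, and $u(j)\notin F$ whenever $U_j$ is finite. Let $w'=(s_j)_{j\notin F}$. Its dimension is at most $0.77d$.

*Step 3: removing the nonleading terms.* We use dithered quantization [Schuchman (1964)]. Let $\eta=\varepsilon_0/(K_0\sqrt r)$. For $l\le r$ and $j\in F$ with $U_j<\infty$, draw a public $D_{jl}$ uniform on $[0,1]$. The encoder sends $n_{jl}=\lfloor s_j/(\eta U_j)+D_{jl}\rfloor$, which takes $O(\log(\Gamma/\eta))$ bits. Put $\kappa_{jl}=\eta(n_{jl}-D_{jl}+1/2)$. Given all earlier coins, the errors $\kappa_{jl}-s_j/U_j$ are independent and uniform on $[-\eta/2,\eta/2]$.

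Call $z\in\mathcal D$ *admissible* if $c(z)\ne0$, and $c_j(z)=0$ for each $j\in F\setminus\{i(z)\}$ with $U_j=\infty$. A regular point that satisfies (5.6) is admissible. For admissible $z$, write $i=i(z)$ and $c=c(z)$, and let

$$Q_l(z)=\sum_{j\notin F}c_js_j+\sum_{j\in F\setminus\{i\},\ c_j\ne0}c_j\kappa_{jl}U_j .$$

By (5.5), this is a linear form in $w'$ with public coefficients. By (2.1),

$$Q_l(z)+c_is_i\mathbf 1_{\{i\in F\}}=\langle w,z\rangle+\xi_l(z),\tag{5.7}$$

where $\xi_1(z),\dots,\xi_r(z)$ are independent and symmetric, given $z$ and the earlier coins. For a regular point that satisfies (5.6), their variance is at most

$$\eta^2\sigma(z)^2\le\eta^2K_0^2\langle w,z\rangle^2/\varepsilon_0=\varepsilon_0\langle w,z\rangle^2/r .$$

Such a point has $\langle w,z\rangle\ne0$ by (2.2). So, except with probability $\varepsilon_0$, it has $|\xi_l(z)|\le|\langle w,z\rangle|$ for all $l$.

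*Step 4: removing the leading term.* For an admissible point with $i(z)=i\in F$, call the linear form $-Q_l(z)/c_i$ a *threshold*. For each $i\in F$, draw $m'=\lceil r/\varepsilon_0\rceil$ public thresholds. Here $l$ is uniform, and $z\sim\nu$ is conditioned on being admissible with $i(z)=i$. Draw none if that event has probability zero.

The encoder names the sampled threshold $P_i^-$ with the largest value not above $s_i$, and the sampled threshold $P_i^+$ with the smallest value not below $s_i$, whenever they exist.

For admissible $z$, let $z^{(l)}$ be the coefficient vector of the linear form

$$\begin{cases}Q_l(z),& i\notin F,\\ Q_l(z)+c_iP_i^-,& i\in F,\ c_i<0,\\ Q_l(z)+c_iP_i^+,& i\in F,\ c_i>0.\end{cases}$$

It is undefined if the required threshold does not exist. Whenever it is defined, (5.7) gives

$$\langle w',z^{(l)}\rangle\ge\langle w,z\rangle+\xi_l(z).\tag{5.8}$$

Suppose that the right-hand side of (5.8) is nonpositive. Then $z^{(l)}$ is defined and $\langle w',z^{(l)}\rangle\le0$, with one exception. The exception is that $i\in F$ and the threshold of $(z,l)$ is strictly closer to $s_i$ than every sampled threshold on the required side of $s_i$. By exchangeability, this has probability at most $2/(m'+1)$ for uniform $l$. So it occurs for some $l$ with probability at most $2\varepsilon_0$.

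*Step 5: recursion.* Let $\nu'$ be the law of $z^{(l)}$ for $z\sim\nu$ and uniform $l$, with undefined vectors replaced by zero. It is public and finitely supported. Apply the scheme with fresh coins to $(\nu',w')$, with parameters $\varepsilon/(2r)$ and $\delta/2$, and let $R'$ be the result. Add to $R$ every admissible $z$ for which $z^{(1)},\dots,z^{(r)}$ are all defined and lie in $R'$.

For (a), fix $z$ with $\langle w,z\rangle>0$. It can enter $R$ only through the last rule. Except with probability $2^{-r}\le\delta/2$, some $\xi_l(z)$ is nonnegative. For the first such $l$, the vector $z^{(l)}$ is either undefined or, by (5.8), has $\langle w',z^{(l)}\rangle>0$. It is determined before the fresh coins are drawn, so it lies in $R'$ with probability at most $\delta/2$.

For (b), the exceptional events of Steps 1 to 4 have total probability at most $(4+3+1+2)\varepsilon_0=\varepsilon/2$. Outside them, a point with $\langle w,z\rangle\le0$ either has $c(z)=0$ or has $\langle w',z^{(l)}\rangle\le0$ for all $l$. The probability that one of these vectors is left out of $R'$ is at most $r\cdot\varepsilon/(2r)$.

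Finally, one reduction costs $O(dr\log(r/\varepsilon))$ bits. Let $\Lambda=\log(1/(\varepsilon\delta))$. At depth $t$ of the recursion, the dimension is at most $0.77^td$ and the number of repetitions is at most $\Lambda+t+2$. The accuracy $\varepsilon_t$ satisfies $\log(1/\varepsilon_t)\le\Lambda+t\log(2\Lambda+2t+4)$. The costs sum to $O(d\Lambda^2)$. □

PROOF OF THEOREM 3. Constants in this proof may depend on $\varepsilon$. Use Theorem 2 with both parameters equal to $\varepsilon/8$, and pad the messages to length $L\le Cd$. Let the decoder output $R=\emptyset$ on a string that it cannot parse. For a value $\zeta$ of the coins, let $\mathcal K(\zeta)$ consist of the sets $\mathcal U\setminus R$ obtained from the $2^L$ strings.

We first bound the complexity of $R$ for fixed coins and message. On a given vector, one reduction performs $O(d^2)$ tests. They decide membership in subspaces, the blocks $\beta(z)$, the index $i(z)$, and signs of coordinates. Given the outcomes of earlier tests, all the maps involved are linear in $z$, and each test is the sign of a polynomial of degree at most 2.

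The recursion has depth $O(1+\log d)$ and branching $O(1+\log d)$. So membership in $R$ is decided by a ternary tree of such tests, of depth $D\le2^{Cd}$. The tree contains at most $3^D$ polynomials.

Let $q$ be a positive integer, to be chosen below. Let $\mathbf z\in\mathcal U^q$, and let $a\in[0,2]$ be a multiple of $\varepsilon/2$. Define $\mathcal R(\mathbf z,a)$ to be the set of $\zeta$ for which some $K\in\mathcal K(\zeta)$ has $\nu(K)\le a+\varepsilon/2$ and misses at most $\varepsilon q/2$ entries of $\mathbf z$. Suppose that all entries of $\mathbf z$ lie in some $H_w$ with $\nu(H_w)\le a$. Then Theorem 2 and two applications of Markov's inequality show that $\mathcal R(\mathbf z,a)$ has probability at least $1/2$.

Any $p$ polynomials of degree at most 2 on $\mathbb R^d$ realize at most $(Cp)^d$ sign vectors [Pollack and Roy (1993)]. Hence, on any $k$ values of the coins, the sets $\mathcal R(\mathbf z,a)$ have at most

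$$\psi(k)=C(Ck2^L3^D)^{dq}$$

distinct traces. By the $\varepsilon$-net theorem [Blumer et al. (1989)], $k\ge16$ independent values miss one of these sets of probability at least $1/2$ with probability at most $2\psi(2k)2^{-k/4}$. This is below 1 for $k=q^22^{C'd}$, where $C'$ is a large integer that does not depend on $q$ or $d$.

Fix $k$ values that meet all such sets, and let $\mathcal K_\nu$ be the union of their families. Then $|\mathcal K_\nu|\le q^22^{Cd}$. Choose $q$ to be a large constant multiple of $d$, so that $|\mathcal K_\nu|e^{-\varepsilon^2q/2}<1$.

Now let $w$ and $\mu$ be given. By Hoeffding's inequality, there is a tuple $\mathbf z$ in the support of $\mu$ whose empirical measure $\mu_q$ satisfies $\mu(K)\ge\mu_q(K)-\varepsilon/2$ for all $K\in\mathcal K_\nu$. Let $a$ be the least multiple of $\varepsilon/2$ that is at least $\nu(H_w)$. One of the fixed values lies in $\mathcal R(\mathbf z,a)$, and the corresponding $K$ has both required properties. □

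PROOF OF THEOREM 4. If the hulls are disjoint, some hyperplane separates them strictly, and one of its open sides has $\nu$-measure at most $1/2$. So a declaration in step 1 is correct.

Suppose that all $T$ rounds are completed. Each round multiplies $\sum_u2^{-A(u)-B(u)}$ by at most $1-(1/2-\varepsilon)/2\le0.8$. Each round multiplies $\sum_{x\in X}\varepsilon^{-A(x)}$ by at most $1+\varepsilon\cdot\varepsilon^{-1}=2$. Therefore

$$\#\{u:A(u)+B(u)<T/5\}\le n\,(0.8)^T2^{T/5}\le n\,(0.92)^T,$$

$$\#\{x\in X:A(x)\ge T/10\}\le n\,2^T\varepsilon^{T/10}=n\,2^{-T}.$$

A misclassified point of $X$ has $A>B$, so it belongs to one of these two sets. Since $(0.92)^9<1/2$, Alice lists at most $2n(0.92)^T\le d$ points. The same holds for Bob. The rounds cost $O(dT)$ bits and each list costs $\lceil\log\binom n{\le d}\rceil$ bits. The total is $O(d\log(n/d))$.

A point of $X\cap Y$ is misclassified for one of the parties, so it is listed and detected. If there is no such point, reversing $h$ on the lists corrects all errors and creates none. □

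PROOF OF THEOREM 5. Let $X_A,Y_A$ be the positive and negative examples of Alice, and $X_B,Y_B$ those of Bob. Apply Theorem 4 to $(X_A,Y_B)$ and to $(X_B,Y_A)$. The hulls are disjoint in both cases, so we obtain separating functions $h_1$ and $h_2$.

Where $h_1=h_2$, their common value agrees with all examples. The region $\{h_1=1,h_2=-1\}$ contains no example of Bob, and the region $\{h_1=-1,h_2=1\}$ contains no example of Alice. Each party names a halfspace labeling of $\mathcal U$ consistent with its own examples. Alice's labeling is used on the first region and Bob's on the second.

The number of halfspace labelings is at most $2\binom{n-1}{\le d}$, with equality in general position [Cover (1965)]. So the last step also costs $O(d\log(n/d))$ bits.

For the lower bound, give Alice all of $\mathcal U$ with a halfspace labeling, and give Bob nothing. There are at least $2\binom nd\ge2(n/d)^d$ such inputs. For some fixed value of the coins, the protocol is correct on at least two thirds of them. These inputs must have distinct transcripts, so at least $d\log(n/d)$ bits are needed. □

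PROOF OF THEOREM 6. Consider the pairs $S_1,S_2\subset\mathcal U$ with $|S_1|+|S_2|\le d+2$ whose hulls meet. Add to $\mathcal U$ one common point of the hulls for each such pair. The resulting domain $\mathcal U'$ has at most $n+\binom{2n}{\le d+2}$ points, so $\log(|\mathcal U'|/d)=O(d\log(n/d))$.

Run the protocol of Theorem 4 on $X'=\mathcal U'\cap\operatorname{conv}X$ and $Y'=\mathcal U'\cap\operatorname{conv}Y$. If the hulls of $X$ and $Y$ are disjoint, it outputs a separating function.

If the hulls meet, the theorem of Kirchberger (1903) gives $S_1\subset X$ and $S_2\subset Y$, with $|S_1|+|S_2|\le d+2$, whose hulls meet. Then $X'\cap Y'\ne\emptyset$, so no separating function exists and the protocol declares that the hulls meet. The cost is $O(d^2\log(n/d))$ bits. □
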